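\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\hD}{\hat D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Sharp Bound on the Angular Momentum of Brane-world Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much angular momentum a five-dimensional two-brane world can carry. Earlier work found that the space-like components of a frame-dependent charge vanish in the exact inflationary Randall-Sundrum (RS) solution, and that a boost component is infinite. We treat fully nonlinear states without symmetry, on slices which cut the branes in asymptotically open universes. Such a state has a finite energy $E$, center of mass $\mathbf C$, momentum $\mathbf P$ and angular momentum $\mathbf J$, none of which depends on a frame. Under the dominant energy condition and a slicing condition at the branes, we prove that the matrix $(\mathbf C|\mathbf P|\mathbf J)$ lies in $E$ times the convex hull of $SO(3)$. In particular $|\mathbf J|\le E$. Every interior point of the hull is attained by smooth initial data, so the bound is optimal. It holds for the inflationary RS model, the ordinary RS model and anti-de Sitter branes, including branes of negative tension.
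\end{abstract}

\maketitle

\section{Introduction}

Theories with extra dimensions go back to Kaluza and Klein \cite{KK}. In their brane-world form, ordinary matter lives on 3-branes and gravity fills the bulk. The best known examples are large extra dimensions \cite{ADD} and the warped Randall-Sundrum (RS) model \cite{RS}. If the two tensions of the RS model exceed the critical value in absolute size, the branes become de Sitter spaces and one obtains the inflationary RS model \cite{infl}. Below the critical value they become anti-de Sitter (AdS) spaces \cite{KR}.

The angular momentum of these models has been studied with the conservation law which Duan and Feng derived from local Lorentz invariance \cite{DF}. Liu, Duan and Zhang applied it to the RS solution \cite{LDZ}. Jia, Lee and Zhang extended the calculation to homogeneous brane cosmologies, including the inflationary RS solution \cite{JLZ}. In both papers the space-like components vanish and a boost component is infinite. This leaves open which values the angular momentum can take once the brane-world is excited. The charge of \cite{DF} is not suited to that question, because it depends on the frame \cite{frame}.

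Without branes, Witten's spinor method \cite{Witten} bounds the angular momentum of asymptotically AdS data by their energy \cite{CMT}. Chru\'sciel and Tod carried this bound over to hyperboloidal slices of constant mean curvature \cite{CT}, and positive energy theorems for de Sitter space use similar slicing conditions \cite{dS}. With branes or boundaries less is known. Lehners, Smyth and Stelle treated the energy of supersymmetric Ho\v rava-Witten spacetimes \cite{LSS}. Almaraz, de Lima and Mari treated AdS data with a tensionless boundary, for charges which do not include the rotations along it \cite{ALM}; see also \cite{Chai} for the flat case. Almaraz and de Lima allowed an umbilic boundary of at most critical tension, but only for time-symmetric data, which do not rotate \cite{AL}. We know of no earlier upper bound on the total angular momentum of a general RS state. The inflationary model presents an extra difficulty, since its tensions lie beyond the range allowed by supersymmetry \cite{BB}.

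In this paper we find the range of the angular momentum, together with the energy, momentum and center of mass, for all three kinds of branes. We combine the spinor boundary condition of \cite{BB,AL} with a boost in the plane normal to the spatial sections of each brane. The boost turns a supercritical tension into a subcritical one. It plays the role of the shift of the cosmological constant in \cite{CT}, but it needs no condition on the mean curvature in the bulk. Section II sets up the model, evaluates the charge of \cite{DF} for an arbitrary metric, and defines charges which are independent of the frame. Section III proves the bound, shows that it is optimal, and applies it to the inflationary RS model. Section IV concludes.

\section{The Setup and the Covariant Charges}

The fifth dimension is $S^1/\mathbb Z_2$, with a brane at each fixed point, and the signature is $(-++++)$. The action is that of \cite{JLZ} with bulk matter allowed,
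\begin{equation}
S=\int d^4x\,dy\sqrt{-g}\,[2M^3R-\Lambda+\mathcal L]+\sum_{I=1,2}\int d^4x\sqrt{-g^{(I)}}\,[\mathcal L_I-\Lambda_I].
\end{equation}
We put $k^2=-\Lambda/24M^3>0$ and $k_I=\Lambda_I/24M^3$, and choose units with $k=1$. We work on one copy of the bulk, whose boundary consists of the branes. Let $N$ be its outward unit normal and $\Pi(X,Y)=g(\nabla_XN,Y)$. With $T_{MN}$ and $S_{\mu\nu}$ the stress tensors of bulk and brane matter, the field equations are
\begin{equation}\label{field}
G_{MN}=6g_{MN}+\frac{T_{MN}}{4M^3},\qquad
\Pi_{\mu\nu}-(\tr\Pi)g_{\mu\nu}=-3k_Ig_{\mu\nu}+\frac{S_{\mu\nu}}{8M^3}.
\end{equation}
Let $\Sigma$ be a space-like slice with future unit normal $n$, orthonormal frame $e_i$ ($i=1,\dots,4$) and extrinsic curvature $K_{ij}=g(\nabla_in,e_j)$. From now on $R$ refers to the metric of $\Sigma$. The constraints read
\begin{equation}
\mu\equiv\frac{T(n,n)}{4M^3}=\tfrac12\big[R+(\tr K)^2-|K|^2+12\big],\qquad
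\mathcal J_i\equiv\frac{T(n,e_i)}{4M^3}=\nabla_jK_{ij}-\nabla_i\tr K .
\end{equation}

Let us first see what the charge of \cite{DF,LDZ,JLZ} measures. Its density is $2M^3\partial_N(\sqrt{-g}\,V^{Nt}_{ab})$, with $V^{MN}_{ab}=e^M_ae^N_b-e^M_be^N_a$. If $\mathcal N$ is the lapse and $n_a=g(n,e_a)$, then $e^t_a=-n_a/\mathcal N$ and $\sqrt{-g}=\mathcal N\sqrt{\det g_{ij}}$. For a region of $\Sigma$ with outward unit normal $\nu$, Gauss's law gives
\begin{equation}\label{DFcharge}
J_{ab}=2M^3\oint(n_a\nu_b-\nu_an_b)\,dA,\qquad \nu_a=g(\nu,e_a).
\end{equation}
In a frame with $e_0=n$, all space-like components therefore vanish for \emph{every} metric, rotating or not. For the metric $-\mathcal N^2dt^2+a^2d\mathbf x^2+b^2dy^2$ of \cite{JLZ}, a coordinate volume $\mathcal V$ and $0\le y\le\pi$, we get $J_{04}=2M^3\mathcal V\,(a^3|_{y=0}-a^3|_{y=\pi})$. (Equation (14) of \cite{JLZ} differs because the density is multiplied by $\sqrt{-g}$ a second time.) So the zero is a property of the frame, and the infinity comes from the volume of the branes. To detect rotation we need other charges, and these are defined relative to a background.

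Write the unit hyperboloid $H^3$ as $x^0=\cosh\rho$, $x^A=r\hat x^A$, with $r=\sinh\rho$ and $A=1,2,3$. Our background slice is the slab
\begin{equation}\label{slab}
\bar g=dz^2+\cosh^2\!z\;ds^2_{H^3},\qquad K=0,\qquad z_2\le z\le z_1,
\end{equation}
in a totally geodesic $H^4\subset AdS_5$. Its faces $z=z_I$ have outward normals $\nu=\epsilon_I\partial_z$, where $\epsilon_1=1$ and $\epsilon_2=-1$, and principal curvatures $\lambda_I=\epsilon_I\tanh z_I$. Through each face we pass a brane, taken to be a hyperplane section of the AdS hyperboloid, at a constant boost angle $\beta_I$:
\begin{equation}\label{boost}
N=\cosh\beta_I\,\nu+\sinh\beta_I\,n,\qquad u=\sinh\beta_I\,\nu+\cosh\beta_I\,n .
\end{equation}
Here $u$ is the time direction within the brane. We call the intersection of a slice with a brane a cut. For a vector $W$ normal to a cut, let $\theta_W=g(\nabla_AW,e_A)$, with $e_A$ an orthonormal frame of the cut. In the background $\theta_\nu=3\lambda_I$ and $\theta_n=0$. Hyperplane sections are umbilic, so $\theta_N=3k_I$ and $\theta_u=3h_I$, where
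\begin{equation}\label{tension}
k_I=\lambda_I\cosh\beta_I,\qquad h_I=\lambda_I\sinh\beta_I .
\end{equation}
Thus the numbers $z_I,\beta_I$ specify a two-brane vacuum in which each brane is an open universe, with Hubble rate $h_I$ on the cut. Although $|\lambda_I|<1$, the tension $k_I$ can have any size.

We now drop all symmetry. We call smooth data $(\Sigma,g,K)$ \emph{admissible} if the following hold.

(a) $\Sigma$ is a connected, metrically complete spin manifold whose boundary consists of the cuts $\partial_1\Sigma$ and $\partial_2\Sigma$. Its topology is otherwise arbitrary and it may have several ends, as happens with black holes.

(b) One end $U$ is identified with the part $\rho\ge\rho_0$ of the slab, so that the cuts are the faces and $\partial_z$ is $g$-orthogonal to them. With $p=g-\bar g$,
\begin{equation}
|p|+|\bar\nabla p|+|K|=O(r^{-\delta}),\qquad \delta>3/2 .
\end{equation}
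The function $r\mu$ is integrable on $U$, and $r(\theta_\nu-3\lambda_I)$ is integrable on $U\cap\partial_I\Sigma$.

(c) The dominant energy condition holds in the form $\mu\ge|\mathcal J|$ and $S(u,u)\ge|S(u,e_A)e_A|$. The tensions are not included in $S_{\mu\nu}$ and may be negative.

(d) $\Sigma$ meets brane $I$ at the angle (\ref{boost}), and $(3h_I-\theta_u)\sinh\beta_I\ge0$.

Condition (d) concerns the choice of slice. Its inequality holds, for example, when the cuts have the Hubble rate of the background. Some such condition is to be expected, since general slices of four-dimensional de Sitter space can have negative energy \cite{LZ}.

The $uu$ component of the junction condition in (\ref{field}) is $\theta_N=3k_I+S(u,u)/8M^3$. As $\beta_I$ is constant, the mixed component gives $K(\nu,e_A)=-\Pi(u,e_A)=-S(u,e_A)/8M^3$. Using $\nu=\cosh\beta_I\,N-\sinh\beta_I\,u$, (\ref{tension}), (c) and (d), we find
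\begin{equation}\label{bdec}
\theta_\nu-3\lambda_I=\cosh\beta_I\,\frac{S(u,u)}{8M^3}+(3h_I-\theta_u)\sinh\beta_I\ \ge\ |K(\nu,e_A)e_A| .
\end{equation}
The branes enter the proof only through this inequality, which contains $\lambda_I$ in place of $k_I$.

A Killing vector of $AdS_5$ has the form $Vn+Y$ along the slab. To it we attach the usual Hamiltonian charge \cite{CMT,CH},
\begin{align}
Q(V,Y)&=4M^3\lim_{\ell\to\infty}\int_{\rho=\ell}\mathbb U_i\,dS^i,\label{Q}\\
\mathbb U_i&=V(\bar\nabla^jp_{ij}-\bar\nabla_i\tr p)-p_{ij}\bar\nabla^jV+\tr p\,\bar\nabla_iV+2(K_{ij}-\bar g_{ij}\tr K)Y^j .\nonumber
\end{align}
Traces and the surface element refer to $\bar g$, and the normalization counts both copies of the bulk. Let $X^\mu=x^\mu\cosh z$. Let $Y^P_A=x^0\partial_A+x^A\partial_0$ and $Y^J_A=\varepsilon_{ABC}x^B\partial_C$ be the translations and rotations of $H^3$. We define
\begin{equation}
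E=Q(X^0,0),\quad C_A=Q(X^A,0),\quad P_A=-Q(0,Y^P_A),\quad J_A=-Q(0,Y^J_A).
\end{equation}
No vielbein appears here. The charges refer to the chart in (b), and our results hold in every such chart. That the limits exist will be part of the proof.

The angular momentum $\mathbf J$ is closely related to (\ref{DFcharge}). Suppose that $Y^J_3$ is the restriction of an exact Killing vector $\eta$. For the unit normal $\nu$ of the surface $\rho=\ell$ we have $K(\eta,\nu)=-g(n,\nabla_\nu\eta)$, and hence
\begin{equation}
J_3=-4M^3\lim_{\ell\to\infty}\int_{\rho=\ell}(n_a\nu_b-\nu_an_b)\nabla^a\eta^b\,dA .
\end{equation}
This is Komar's integral. It uses the same superpotential, contracted with $\nabla^a\eta^b$ instead of a constant parameter, and this removes the frame dependence \cite{Komar}.

\section{The Angular Momentum of the Brane Model}

We start with the general model. Let $\gamma_i$ be Hermitian Dirac matrices on $\Sigma$, with $\{\gamma_i,\gamma_j\}=2\delta_{ij}$. Put $\gamma_{ij}=\frac12[\gamma_i,\gamma_j]$ and $\gamma_0=i\gamma_1\gamma_2\gamma_3\gamma_4$, so that $\gamma_0^\dagger=-\gamma_0$ and $\gamma_0^2=-1$. We use doublets of Dirac spinors, with Pauli matrices $\tau_1,\tau_2,\tau_3$ acting on the doublet index, and we write $\la O\ra=\psi^\dagger O\psi$. Define
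\begin{equation}
\hn_i=\nabla_i+\tfrac12K_{ij}\gamma_j\gamma_0+\tfrac12\gamma_i\tau_3,\qquad
\hD=\gamma_i\hn_i=\gamma_i\nabla_i+\tfrac12(\tr K)\gamma_0+2\tau_3 ,
\end{equation}
and
\begin{equation}
V=\la1\ra,\qquad Y_i=\la\gamma_i\gamma_0\ra,\qquad W_i=-\operatorname{Re}\psi^\dagger\gamma_{ij}\hn_j\psi .
\end{equation}
Note that $|Y|\le V$. In the curvature of $\hn$ the terms containing both $K$ and $\tau_3$ cancel by the symmetry of $K$, leaving
\begin{align}\label{curv}
[\hn_i,\hn_j]={}&\tfrac14\big(R_{ijkl}+K_{ik}K_{jl}-K_{il}K_{jk}+\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}\big)\gamma_{kl}\nonumber\\
&+\tfrac12(\nabla_iK_{jk}-\nabla_jK_{ik})\gamma_k\gamma_0 .
\end{align}
Contraction gives $-\gamma_{ij}\hn_i\hn_j=\frac12(\mu+\mathcal J_i\gamma_i\gamma_0)$. The matrices $\hn_i-\nabla_i$ are Hermitian and satisfy $\sum_i\{\hn_i-\nabla_i,\gamma_{ij}\}=0$. We may therefore replace $\nabla_i$ by $\hn_i$ when differentiating $W_i$, which gives Witten's identity
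\begin{equation}\label{witten}
\nabla_iW_i=|\hn\psi|^2-|\hD\psi|^2+\tfrac12(\mu V+\mathcal J_iY_i).
\end{equation}

On the cut $\partial_I\Sigma$ we impose a boundary condition of the type used in \cite{BB,AL},
\begin{equation}\label{bc}
\mathcal P\psi=\psi,\qquad \mathcal P=\gamma_\nu q_I,\qquad q_I=\frac{\epsilon_I}{\cosh z_I}\,\tau_1-\lambda_I\tau_3 .
\end{equation}
Here $q_I^2=1$, so $\mathcal P$ is a Hermitian involution and $\gamma_\nu\psi=q_I\psi$. It anticommutes with $\gamma_\nu\gamma_A$ and with $\gamma_\nu\gamma_0$. In particular $Y_\nu=0$. Differentiating (\ref{bc}) along the cut gives $(1-\mathcal P)\nabla_A\psi=g(\nabla_A\nu,e_B)\gamma_B\gamma_\nu\psi$. Only the $\mathcal P=-1$ part of $\nabla_A\psi$ contributes to $\psi^\dagger\gamma_\nu\gamma_A\nabla_A\psi$. The three terms of $-W_\nu$ are thus
\begin{gather*}
\psi^\dagger\gamma_\nu\gamma_A\nabla_A\psi=\tfrac12\theta_\nu V,\qquad
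\tfrac12K_{Aj}\la\gamma_\nu\gamma_A\gamma_j\gamma_0\ra=-\tfrac12K(\nu,Y),\\
\tfrac32\la\gamma_\nu\tau_3\ra=\tfrac34\la\{\tau_3,q_I\}\ra=-\tfrac32\lambda_IV .
\end{gather*}
By (\ref{bdec}) their sum has a sign on both branes:
\begin{equation}\label{Wnu}
-W_\nu=\tfrac12\big[(\theta_\nu-3\lambda_I)V-K(\nu,Y)\big]\ge0 .
\end{equation}
For spinors obeying (\ref{bc}) we therefore have, with $\|\cdot\|$ the $L^2$ norm on $\Sigma$,
\begin{equation}\label{B}
\mathcal B(\psi)\equiv\|\hn\psi\|^2+\tfrac12\int_\Sigma(\mu V+\mathcal J_iY_i)-\int_{\partial\Sigma}W_\nu\ \ge\ \|\hn\psi\|^2 .
\end{equation}

Next we need background spinors which obey (\ref{bc}) on both faces at once. By (\ref{curv}), $\hn$ is flat on $H^4$. So every value $\chi\in\mathbb C^8$ at the point $o=\{z=\rho=0\}$ extends to a $\hn$-parallel spinor $\bar\psi$. Take $e_4=\partial_z$, transport the frame parallel along the $z$ lines, and put $\Gamma=\gamma_4\tau_3$. Then $\bar\psi=e^{-z\Gamma/2}\bar\psi|_{z=0}$. We restrict $\chi$ to the four-dimensional space
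\begin{equation}
\mathcal K=\{\chi:\ \gamma_4\tau_1\chi=\chi\}.
\end{equation}
On the totally geodesic surface $z=0$, the matrix $\gamma_4\tau_1$ is parallel and commutes with $\gamma_A\tau_3$, so $\gamma_4\tau_1\bar\psi=\bar\psi$ there. Since $\gamma_4\tau_1$ anticommutes with $\Gamma$, we get $\gamma_4\tau_1\bar\psi=e^{z\Gamma}\bar\psi$ everywhere, that is,
\begin{equation}
\gamma_4(\tau_1-\sinh z\,\tau_3)\bar\psi=\cosh z\;\bar\psi .
\end{equation}
At $z=z_1$ and $z=z_2$ this is exactly (\ref{bc}).

The bilinears $\bar V,\bar Y$ of $\bar\psi$ satisfy
\begin{equation}\label{bil}
\bar\nabla_i\bar V=-\la\gamma_i\tau_3\ra,\qquad
\bar\nabla_i\bar\nabla_j\bar V=\delta_{ij}\bar V,\qquad
\bar\nabla_j\bar Y_i=\la\tau_3\gamma_{ij}\gamma_0\ra .
\end{equation}
So $\bar Y$ is a Killing vector, and $\bar V,\bar Y$ are fixed by their values and first derivatives at $o$. The components of these data which carry an index $4$ vanish, because the corresponding matrices anticommute with $\gamma_4\tau_1$. To express the others, put $\omega=-i\gamma_1\gamma_2\gamma_3$ and
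\begin{equation}
\mathsf s_A=\omega\gamma_A,\qquad \mathsf t_1=\omega\tau_3,\quad \mathsf t_2=\omega\gamma_0,\quad \mathsf t_3=-i\tau_3\gamma_0 .
\end{equation}
These are two mutually commuting triples of Pauli matrices, with $\mathsf s_1\mathsf s_2=i\mathsf s_3$ and $\mathsf t_1\mathsf t_2=i\mathsf t_3$. They commute with $\gamma_4\tau_1$ and so identify $\mathcal K$ with $\mathbb C^2\otimes\mathbb C^2$. We have $\gamma_A\tau_3=\mathsf s_A\mathsf t_1$, $\gamma_A\gamma_0=\mathsf s_A\mathsf t_2$ and $\tau_3\gamma_{AB}\gamma_0=-\varepsilon_{ABC}\mathsf s_C\mathsf t_3$. Hence
\begin{equation}\label{VY}
\bar V=|\chi|^2X^0-(\chi^\dagger\mathsf s_A\mathsf t_1\chi)X^A,\qquad
\bar Y=(\chi^\dagger\mathsf s_A\mathsf t_2\chi)Y^P_A+(\chi^\dagger\mathsf s_A\mathsf t_3\chi)Y^J_A .
\end{equation}
As $\chi$ varies, these pairs span all ten generators, since the matrices $1,\mathsf s_A\mathsf t_B$ are linearly independent.

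We now move $\bar\psi$ to the physical slice. On $U$, which is simply connected, identify frames and spinors through $e_i=[(1+p)^{-1/2}]_{ij}\bar e_j$. By (b) this maps the normal of each face to the normal of the cut. Let $\psi_0$ be the image of $\bar\psi$, multiplied by a function of $\rho$ which vanishes near $\rho_0$ and equals one for large $\rho$. It obeys (\ref{bc}), and $|\psi_0|^2=O(r)$. To first order the spinor connection changes by $\frac14\bar\nabla_lp_{jk}\gamma_{kl}$, so for large $\rho$
\begin{equation}\label{lin}
\hn_j\psi_0=\big[\tfrac14\bar\nabla_lp_{jk}\gamma_{kl}+\tfrac14p_{jk}\gamma_k\tau_3+\tfrac12K_{jk}\gamma_k\gamma_0+O(r^{-2\delta})\big]\psi_0 .
\end{equation}
The volume element is comparable to $r^2d\rho\,d\Omega\,dz$ and $\delta>3/2$, so $\hn\psi_0\in L^2$. To evaluate $W_i$, note that the Hermitian part of $\gamma_{ij}\gamma_{kl}$ is $\delta_{jk}\delta_{il}-\delta_{ik}\delta_{jl}$ plus a totally antisymmetric term, which drops out against $p_{jk}$. Also $p_{jk}\gamma_{ij}\gamma_k=\gamma_i\tr p-p_{ij}\gamma_j$, and likewise for $K$. With (\ref{bil}) we obtain
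\begin{equation}
W_i(\psi_0)=\tfrac14\mathbb U_i(\bar V,\bar Y)+O(r^{1-2\delta}).
\end{equation}
The error contributes $O(r^{3-2\delta})\to0$ to the surface integral.

Let $\mathcal D$ be the space of smooth, compactly supported spinors obeying (\ref{bc}); they need not vanish on the cuts. For $\phi\in\mathcal D$, integrate (\ref{witten}) for $\psi_0+\phi$ out to $\rho=\ell$. By (b), (c) and (\ref{bdec}), the integrals over $\Sigma$ and $\partial\Sigma$ converge as $\ell\to\infty$. Hence the limit (\ref{Q}) exists for all ten generators, and by (\ref{VY})
\begin{equation}\label{master}
\frac{1}{16M^3}\,\chi^\dagger\big(E-m_{AB}\mathsf s_A\mathsf t_B\big)\chi=\mathcal B(\psi_0+\phi)-\|\hD(\psi_0+\phi)\|^2 ,
\end{equation}
where $m=(\mathbf C|\mathbf P|\mathbf J)$ is the $3\times3$ matrix with these columns. Taking $\chi=0$ shows that $\|\hn\phi\|\le\|\hD\phi\|$ on $\mathcal D$.

It remains to make the last term of (\ref{master}) small. We first prove a Poincar\'e inequality on the end. Choose the frame of $H^3$ parallel along radial geodesics, and let $\gamma_\rho$ be the Dirac matrix of the unit radial vector. In the background $\hn_{\partial_\rho}=\partial_\rho+\frac12\gamma_\rho(\sinh z\,\gamma_4+\cosh z\,\tau_3)$. On $U$ we therefore have
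\begin{equation}\label{radial}
\hn_{\partial_\rho}=e^{-z\Gamma/2}\big(\partial_\rho+\tfrac12\gamma_\rho\tau_3\big)e^{z\Gamma/2}+O(r^{-\delta}).
\end{equation}
For $\phi\in\mathcal D$ put $F=|e^{z\Gamma/2}\phi|$. On $U_1=\{\rho\ge\rho_1\}$, with $\rho_1$ large, (\ref{radial}) gives $|\partial_\rho F|\le\frac34F+c_1|\hn\phi|$. Along each radial line $\int_{\rho_1}^\infty\partial_\rho(e^{2\rho}F^2)\,d\rho\le0$, and so
\[
\int e^{2\rho}F^2d\rho\le\int e^{2\rho}F|\partial_\rho F|\,d\rho\le\tfrac34\int e^{2\rho}F^2d\rho+c_1\int e^{2\rho}F|\hn\phi|\,d\rho .
\]
We apply the Cauchy-Schwarz inequality and integrate over the angles and $z$. Since $e^{\pm z\Gamma/2}$ is bounded on the slab, the result is
\begin{equation}\label{hardy}
\|\phi\|_{L^2(U_1)}\le c_2\|\hn\phi\| .
\end{equation}

We claim that $\hD\mathcal D$ is dense in $L^2$. Let $\xi\in L^2$ be orthogonal to it. The operator $\hD-2\tau_3$ is formally anti-self-adjoint, and $\gamma_\nu$ commutes with $\mathcal P$. So $\xi$ is a weak solution of
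\begin{equation}
(\hD-4\tau_3)\xi=0,\qquad \mathcal P\xi=-\xi\ \text{ on }\partial\Sigma .
\end{equation}
Here we use one standard result (\cite{BaBa}, Section 7). For an operator of Dirac type, a boundary condition given by an orthogonal splitting of the bundle, whose two parts are interchanged by the matrices $\gamma_\nu\gamma_A$, is elliptic. Weak solutions of the homogeneous problem are then smooth up to the boundary and obey the condition pointwise. This statement is local, so it applies to our non-compact cuts.

Now $\tau_2$ anticommutes with both $\tau_3$ and $q_I$. Thus $\xi'=\tau_2\xi$ solves the original problem $\hD\xi'=0$, $\mathcal P\xi'=\xi'$. By completeness there are compactly supported functions $f_j\to1$ with $0\le f_j\le1$ and $|df_j|\le1/j$. Then
\[
\|\hn(f_j\xi')\|\le\|\hD(f_j\xi')\|\le\|\xi'\|/j .
\]
It follows that $\hn\xi'=0$, and by (\ref{hardy}) that $\xi'=0$ on $U_1$. As $\Sigma$ is connected, $\xi=0$, which proves the claim.

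We can therefore choose $\phi_j\in\mathcal D$ with $\|\hD(\psi_0+\phi_j)\|\to0$. Equations (\ref{B}) and (\ref{master}) then give
\begin{equation}\label{matrix}
E-m_{AB}\mathsf s_A\mathsf t_B\ge0\quad\text{on }\mathcal K .
\end{equation}
Rotating the two Pauli triples, we bring $m$ to the form $\operatorname{diag}(\sigma_1,\sigma_2,\sigma_3)$ with $\sigma_1\ge\sigma_2\ge|\sigma_3|$. These are the singular values of $m$, with $\sigma_3$ given the sign of $\det m$. The three matrices $\mathsf s_1\mathsf t_1,\mathsf s_2\mathsf t_2,\mathsf s_3\mathsf t_3$ commute, and their joint eigenvalues are the four triples of signs with product $-1$. So (\ref{matrix}) is equivalent to
\begin{equation}\label{bound}
E\ \ge\ \sigma_1+\sigma_2-\sigma_3 .
\end{equation}
The right side is at least $\sigma_1$, and $\sigma_1\ge|\mathbf J|$. For $E>0$, the four eigenvalue inequalities say that $(\sigma_1,\sigma_2,\sigma_3)/E$ lies in the tetrahedron whose vertices are the diagonal rotations. Conversely, (\ref{matrix}) is a convex condition which holds whenever $m/E$ is a rotation. Thus (\ref{bound}) means that $m\in E\cdot\operatorname{conv}SO(3)$. This description of the convex hull is known \cite{hull}.

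Suppose now that $E=0$. The matrix (\ref{matrix}) is then non-negative and traceless, so it vanishes. By (\ref{master}), $\|\hn(\psi_0+\phi_j)\|\to0$ for every $\chi\in\mathcal K$. By (\ref{hardy}) the $\phi_j$ converge in $L^2(U_1)$. The ordinary Poincar\'e inequality on compact connected domains meeting $U_1$ then makes them converge locally in the Sobolev space $W^{1,2}$. The limit $\psi_\chi$ of $\psi_0+\phi_j$ is $\hn$-parallel, obeys (\ref{bc}), and differs from $\bar\psi$ by an element of $L^2(U_1)$.

The spinors $\tau_3\psi_\chi$ are parallel too, and $\mathcal K\oplus\tau_3\mathcal K=\mathbb C^8$. No non-zero parallel spinor of the background lies in $L^2(U_1)$, because by (\ref{radial}) its norm decays no faster than $e^{-\rho/2}$. We thus have eight independent parallel spinors on $\Sigma$, and the curvature (\ref{curv}) vanishes. Its two brackets are the Gauss and Codazzi equations for a slice of $AdS_5$, and in particular $\mu=0$. On the cuts the $\psi_\chi$ span the space $\mathcal P=1$ and have $W_\nu=0$. Since $\gamma_A\gamma_0$ is traceless on that space, (\ref{Wnu}) gives $\theta_\nu=3\lambda_I$. By (\ref{bdec}) we conclude that $S(u,u)=0$.

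Now let us show that (\ref{bound}) cannot be improved. Take a function $v$ and a traceless symmetric tensor $\kappa$ on $H^3$, both smooth and $O(r^{-3})$ together with two derivatives. Let $\Delta$ be the Laplacian of $H^3$ and $f=3(3-\Delta)v$. We call the pair $(v,\kappa)$ allowed if, for some $c_3>0$,
\begin{equation}\label{allowed}
f=O(r^{-7/2}),\qquad f-|\operatorname{div}\kappa|\ge c_3\,(x^0)^{-7/2}.
\end{equation}
The allowed pairs form a convex cone. Fix a smooth function $0\le\zeta(z)\le1$ with compact support in $(z_2,z_1)$. For small $\alpha>0$, define data on the slab by
\begin{equation}\label{data}
g=\Phi^{-2}\bar g,\qquad \Phi=1-\alpha v\cosh z,\qquad K=\alpha\,\zeta\cosh^2\!z\;\kappa .
\end{equation}
The faces remain umbilic, with principal curvature $\lambda_I\Phi-\epsilon_I\partial_z\Phi=\lambda_I$, and $K$ vanishes near them. At the angles $\beta_I$ we therefore have $\theta_u=3h_I$, $\Pi_{AB}=k_I\delta_{AB}$ and $\Pi(u,e_A)=0$. These are the junction conditions for branes of pure tension. In the bulk $R=-12\Phi^2+6\Phi\bar\Delta\Phi-12|\bar\nabla\Phi|^2$, and
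\[
(4-\bar\Delta)(v\cosh z)=\frac{(3-\Delta)v}{\cosh z}.
\]
Up to errors $O(\alpha^2(x^0)^{-6})$, it follows that
\begin{equation}
\mu=\frac{\alpha f}{\cosh z},\qquad |\mathcal J|=\frac{\alpha\zeta\,|\operatorname{div}\kappa|}{\cosh z}.
\end{equation}
By (\ref{allowed}), the data are admissible when $\alpha$ is small enough.

In (\ref{Q}) only the part $2\alpha v\cosh z\,\bar g$ of $p$ contributes. Put $\mathcal I[\zeta]=\int_{z_2}^{z_1}\zeta\cosh^3\!z\,dz$. Using $\Delta x^\mu=3x^\mu$ and Green's formula, we find
\begin{equation}\label{values}
Q(X^\mu,0)=8M^3\alpha\,\mathcal I[1]\int_{H^3}fx^\mu,\qquad
Q(0,Y)=8M^3\alpha\,\mathcal I[\zeta]\lim_{\rho\to\infty}\oint\kappa(Y,\partial_\rho)\,r^2d\Omega .
\end{equation}
These charges are exactly linear in $(v,\kappa)$.

To construct allowed pairs, take a smooth one-form $\varpi$ and a smooth function $f_0\ge|\varpi|$ on the unit sphere. Let $\vartheta(\rho)$ rise monotonically from $0$ to $1$ on $[\ell,\ell+1]$, and put
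\begin{equation}
\kappa=-\vartheta r^{-2}(d\rho\otimes\varpi+\varpi\otimes d\rho),\qquad
\operatorname{div}\kappa=-\vartheta'r^{-2}\varpi-\vartheta r^{-4}(\operatorname{div}_{S^2}\varpi)\,d\rho .
\end{equation}
Then $|\operatorname{div}\kappa|\le\vartheta'r^{-3}f_0+c_4e^{-\ell/2}(x^0)^{-7/2}$, with $c_4$ independent of large $\ell$. The function $v_0=(x^0)^{-3}-\frac12(x^0)^{-7/2}$ satisfies
\[
(3-\Delta)v_0=12(x^0)^{-5}+\tfrac98(x^0)^{-7/2}-\tfrac{63}{8}(x^0)^{-11/2}\ge\tfrac98(x^0)^{-7/2}.
\]
Let $v_1$ solve $3(3-\Delta)v_1=\vartheta'r^{-3}f_0$. It is obtained with the Green function $e^{-2d}/(4\pi\sinh d)$ of $3-\Delta$, where $d$ is the distance. Since the source has compact support, $v_1$ and its derivatives are $O(r^{-3})$. For large $\ell$ the pair with $v=v_1+e^{-\ell/4}v_0$ is therefore allowed. As $\ell\to\infty$ and $\zeta\to1$, (\ref{values}) gives
\begin{equation}
\frac{(E,\mathbf C,\mathbf P,\mathbf J)}{8M^3\alpha\,\mathcal I[1]}\ \longrightarrow\ \oint\big(f_0,\ f_0\hat{\mathbf x},\ \varpi,\ \hat{\mathbf x}\times\varpi\big)\,d\Omega ,
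\end{equation}
where $\varpi$ is regarded as a vector in $\mathbb R^3$ tangent to the sphere.

Given orthonormal vectors $\mathbf a$ and $\mathbf b$, concentrate $f_0$ near $\hat{\mathbf x}=\mathbf a$ and take $\varpi=f_0[\mathbf b-(\mathbf b\cdot\hat{\mathbf x})\hat{\mathbf x}]$. Then $m/E$ approaches $(\mathbf a|\mathbf b|\mathbf a\times\mathbf b)$, which is an arbitrary rotation. Any interior point of $\operatorname{conv}SO(3)$ is interior to the convex hull of finitely many rotations, and it remains so when these are slightly perturbed. It is therefore attained exactly by a positive combination of allowed pairs with a common $\zeta$. We have proved the following.

\medskip
\noindent\textbf{Theorem.} \emph{Fix any background $z_2<z_1$, $\beta_1,\beta_2$.}

\emph{(i) All admissible data have finite charges, with $E\ge0$ and}
\begin{equation}\label{main}
(\mathbf C|\mathbf P|\mathbf J)\in E\cdot\operatorname{conv}SO(3).
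\end{equation}
\emph{Equivalently, (\ref{bound}) holds. In particular $|\mathbf J|\le E$.}

\emph{(ii) If $E=0$, then all charges vanish, the energy density of matter vanishes on $\Sigma$ and on the cuts, and $\Sigma$ is locally a slice of $AdS_5$.}

\emph{(iii) Every interior point of $\operatorname{conv}SO(3)$ equals $(\mathbf C|\mathbf P|\mathbf J)/E$ for some admissible data on the slab with branes of pure tension. In particular $|\mathbf J|/E$ takes every value in $[0,1)$.}
\medskip

We now turn to the inflationary RS model \cite{infl,JLZ}. With $w=c-B_0|y|$ and rescaled spatial coordinates $\tilde x^A$, its metric is
\begin{equation}
ds^2=dw^2+\sinh^2\!w\,\big(-H_0^2dt^2+e^{2H_0t}d\tilde x^Ad\tilde x^A\big).
\end{equation}
The branes are at $w_1=c$ and $w_2=c-B_0\pi>0$, with supercritical tensions $k_I=\epsilon_I\coth w_I$. The metric embeds in the hyperboloid $-(X^0)^2+X^AX^A+(X^4)^2-(X^5)^2=-1$ through
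\begin{equation}
X^5=\cosh w,\qquad X^0+X^4=e^{H_0t}\sinh w,\qquad X^A=e^{H_0t}\tilde x^A\sinh w .
\end{equation}
The branes are the hyperplane sections $X^5=\cosh w_I$. For any $s>0$ consider the slice
\begin{equation}
X^\mu=x^\mu\cosh z,\qquad X^4=\cosh s\sinh z,\qquad X^5=\sinh s\sinh z .
\end{equation}
It is totally geodesic, and its part between the branes is the slab (\ref{slab}) with
\begin{equation}\label{param}
\sinh z_I=\frac{\cosh w_I}{\sinh s},\qquad \cosh\beta_I=\coth w_I\coth z_I .
\end{equation}
This slab has $X^0+X^4>0$, so it lies in the region covered by $(t,\tilde x^A,y)$. The vectors $Y^J_A$ are the ordinary rotations of $\tilde x^A$. Both cuts expand, so $\beta_1>0>\beta_2$. The inequality in (d) reads $\theta_u\le3h_1$ on the positive tension brane and $\theta_u\ge3h_2$ on the negative one. The Theorem thus applies to the inflationary RS model.

Let us restore $k$. The cut $I$ has curvature radius $a_I=\cosh z_I/k$, and (\ref{tension}) becomes the Friedmann equation $h_I^2=H_I^2+a_I^{-2}$, where $H_I^2=k_I^2-k^2$. The energy normalized to unit lapse at the center of this cut is $\mathcal E_I=E/a_I$. Therefore
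\begin{equation}\label{physical}
|\mathbf J|\ \le\ a_I\,\mathcal E_I=\frac{\mathcal E_I}{\sqrt{h_I^2-H_I^2}},
\end{equation}
and the coefficient is optimal. For the exact solution $p=K=0$ and all ten charges vanish. The zero angular momentum of \cite{JLZ} is thus the case $E=0$, and no infinite component is left. The data (\ref{data}), on the other hand, can rotate arbitrarily close to the limit (\ref{physical}), although their space-like components (\ref{DFcharge}) vanish in every frame with $e_0=n$.

Finally we look at some limits. If $c,s\to\infty$ with $c-s$ fixed, then $k_I\to\epsilon_Ik$ and we reach the ordinary RS model. This is again a background of the Theorem, and (\ref{physical}) becomes $|\mathbf J|\le\mathcal E_I/h_I$, a brane-world counterpart of the bound in \cite{CT}. If instead $\beta_I=0$, the branes are AdS spaces and the inequality in (d) is empty. The bound is then $|\mathbf J|\le a_I\mathcal E_I$, with $a_I$ the AdS radius of the brane. For $\mathbf P=0$ and any tensions, (\ref{bound}) reduces to
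\begin{equation}
E^2\ge|\mathbf J|^2+|\mathbf C|^2+2|\mathbf C\times\mathbf J| ,
\end{equation}
which has the form found for four-dimensional AdS data in \cite{CMT}. As $s\to0$ we have $a_I\to\infty$, and the cuts become flat. In this limit (\ref{physical}) gives no restriction at fixed $\mathcal E_I$, which is why we work with open cuts.

\section{Conclusion}

The vanishing of the space-like components found in \cite{LDZ,JLZ} is a property of the frame used there. The frame-independent angular momentum of a two-brane world is finite and in general non-zero. On every admissible slice it obeys (\ref{main}), whatever the tensions, and this describes the possible ratios $(\mathbf C|\mathbf P|\mathbf J)/E$ completely up to the boundary of the convex hull. For the inflationary RS model it gives the optimal bound (\ref{physical}).

The scope of the result is that of conditions (a)--(d). We have not proved that every spacetime contains a slice satisfying (d). For inflating branes, $E$ belongs to a bulk Killing vector which is not tangent to the branes, so it need not be conserved, as with the de Sitter energies of \cite{dS}. The bound holds on each admissible slice separately. The examples in part (iii) are initial data with bulk matter, and we have not studied their evolution.

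\end{document}
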